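# Double Higgs-strahlung $e^+e^-\to ZHH$ in the littlest Higgs model to all orders in $v/f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the neutral sector of the littlest Higgs (LH) model at tree level without expanding in $\xi=v^2/f^2$, for any triplet vacuum expectation value (VEV), and obtain the $e^+e^-\to ZHH$ amplitude in closed form. For $\xi\le1/4$ we prove sharp upper and lower bounds on the trilinear Higgs coupling. It is always below its standard model (SM) value, by 5.4–9.3% at $f=1$ TeV, and the large effect previously reported near the maximal triplet VEV is absent. At first order in $\xi$, keeping the full dependence on the heavy gauge boson masses, the ratio $\sigma(ZHH)/\sigma(ZH)$ is independent of the beam polarization and of the electron's couplings to the new bosons. At $\sqrt s=500$ GeV and $f\ge2.5$ TeV this ratio lies below the SM by a fraction between $0.3\,\xi$ and $8.3\,\xi$, for all mixing parameters.

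PACS numbers: 12.60.Cn, 12.60.Fr, 13.66.Fg

## 1 Introduction

The SM does not explain why the Higgs boson is light. Little Higgs theories make it a pseudo-Goldstone boson whose mass is protected by several global symmetries at once. The LH model [1] does this with the coset $SU(5)/SO(5)$. It predicts heavy gauge bosons $Z_H,W_H,B_H$, a top partner and a scalar triplet. Its neutral sector depends on the scale $f$, two gauge mixing parameters $c,c'$, and $x\simeq4fv'/v^2$, where $v'$ is the triplet VEV.

The process $e^+e^-\to ZHH$ measures the trilinear coupling [2], which we write as $g_{HHH}=3\kappa_\lambda m_H^2/v$. The projected precision on $\kappa_\lambda$ is 18% at a 500 GeV ILC and 11% at a 550 GeV linear collider with 8 ab$^{-1}$ [3].

The LH correction to $e^+e^-\to ZH$ was computed in [4]. Liu, Du and Wang [5] studied $ZHH$ production numerically, using Feynman rules expanded in $v/f$. They found corrections from a few percent to tens of percent, growing rapidly as $x\to1$. This growth comes from the coupling
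$$\kappa_\lambda=1-\frac{11\,\xi x^2}{4(1-x^2)},\tag{1}$$
obtained in [6] from a potential truncated at dimension four. The model with T-parity, in which $x=0$, was treated in [7].

Kilian and Reuter [8] matched the LH model to dimension-six operators. Their $(h^\dagger h)^3$ terms already combine into a coefficient with no pole at $x=1$. Low, Rattazzi and Vichi [9] constrained the signs of dimension-six Higgs operators in little Higgs theories. The dependence of $\sigma(ZHH)$ on effective couplings is given in [10,11]. These effective descriptions require the new particles to be much heavier than $\sqrt s$, whereas $M_{B_H}$ can be as small as $0.16f$.

In this paper we remove both the expansion in $v/f$ and this restriction on the masses. The main results are the exact amplitude (15), the exact self-coupling (17) with its sharp bounds (18), and the relation (24) between the $ZHH$ and $ZH$ rates. To our knowledge they are new.

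Section 2 contains the derivations. Section 3 evaluates the results for the ILC, and section 4 concludes.

## 2 The amplitude of $e^+e^-\to ZHH$ in the LH model

**The Lagrangian.** The field $\Sigma$ is a symmetric unitary $5\times5$ matrix with unit determinant [1,12], and
$$\mathcal L=\frac{f^2}{8}\,{\rm Tr}\,\big|\partial_\mu\Sigma-i(\alpha_\mu\Sigma+\Sigma\alpha_\mu^T)\big|^2-\mathcal V .\tag{2}$$
We absorb the gauge couplings into the fields. The neutral part of $\alpha$ is
$$\tfrac12W_1(1,-1,0,0,0)+\tfrac12W_2(0,0,0,-1,1)+\tfrac1{10}B_1(3,3,-2,-2,-2)+\tfrac1{10}B_2(2,2,2,-3,-3),$$
where each bracket is a diagonal matrix. As in [5], an electron of chirality $\chi$, isospin $I_\chi$ and hypercharge $Y_\chi$ couples to $I_\chi W_1+Y_\chi(3B_1+2B_2)/5$. We neglect its mass.

The gauge kinetic terms are diagonal in the fields $W,B,X,X'$ defined by
$$W_1=W+c^2X,\quad W_2=W_1-X,\qquad B_1=B+c'^2X',\quad B_2=B_1-X'.$$
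With $\Delta=2c^2-1$ and $\Delta'=2c'^2-1$, the heavy masses before electroweak breaking are
$$M_{Z_H}^2=\frac{g^2f^2}{1-\Delta^2},\qquad M_{B_H}^2=\frac{g'^2f^2}{5(1-\Delta'^2)}.\tag{3}$$

Divide $\Sigma$ into blocks of sizes $2,1,2$ and take
$$\Sigma=\begin{pmatrix}A_1&h_1&C\\h_1^T&A_0&h_2^T\\C^T&h_2&A_2\end{pmatrix},\qquad \mathcal V=\frac{f^4}{2}\sum_{a=0}^2\lambda_a\,{\rm Tr}A_a^\dagger A_a,\qquad\lambda_a>0.\tag{4}$$
Up to a constant, this is the most general gauge-invariant potential bilinear in $\Sigma$ and $\Sigma^*$. The six blocks are inequivalent representations, so the invariants are their six squared norms, and unitarity eliminates three of these.

The couplings $\lambda_{1,2}$ generate the collective quartic, and $\lambda_0$ supplies the Higgs mass term $\mu^2=2\lambda_0f^2$. The quadratically divergent gauge loops have the form (4). So does the top loop, apart from a term $|\det A_2|^2$ that vanishes on electrically neutral fields. All results below are tree-level results for the potential (4).

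**The vacuum.** Let $\rho_a=({\rm Tr}A_a^\dagger A_a)^{1/2}$. We first show that every $\Sigma$ satisfies
$$\rho_0+\rho_1+\rho_2\ge1.\tag{5}$$
Orthogonality of the middle row to the other rows gives
$$|Ch_2^*|\le(\rho_1+\rho_0)|h_1|,\qquad|C^Th_1^*|\le(\rho_2+\rho_0)|h_2|.$$
Orthogonality of the outer rows gives $h_1h_2^\dagger=-A_1C^*-CA_2^\dagger$. Multiplying by $h_1^\dagger$ on the left and $h_2$ on the right, we get
$$|h_1|^2|h_2|^2\le\rho_1(\rho_1+\rho_0)|h_1|^2+\rho_2(\rho_2+\rho_0)|h_2|^2 .\tag{6}$$
The row norms give $2|h_{1,2}|^2=1-\rho_0^2\mp(\rho_1^2-\rho_2^2)$. If (5) failed, we would therefore have
$$|h_1|^2>(\rho_1+\rho_2)(\rho_2+\rho_0),\qquad|h_2|^2>(\rho_1+\rho_2)(\rho_1+\rho_0).$$
Dividing (6) by $|h_1|^2|h_2|^2$ would then give $1<1$. This proves (5).

Define $\nu^{-1}=\sum_a\lambda_a^{-1}$. By (5) and the Cauchy–Schwarz inequality, $\mathcal V\ge f^4\nu/2$.

Now set $\Sigma_{14}=\Sigma_{41}=1$. On the matrix indices $(2,3,5)$, which we relabel $a=(1,0,2)$, let $\Sigma$ equal
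$$S=1-2nn^T,\qquad n\in\mathbb R^3,\quad|n|=1 .$$
Its diagonal entries $u_a=1-2n_a^2$ sum to 1. On this two-dimensional surface,
$$\mathcal L=\frac{f^2}{8}\sum_a\frac{(\partial u_a)^2}{1-u_a}-\frac{f^4}{2}\sum_a\lambda_au_a^2 .\tag{7}$$
The point
$$u_a=\nu/\lambda_a\tag{8}$$
attains $\mathcal V=f^4\nu/2$. It is thus a global minimum on the whole 14-dimensional coset.

We write $U=u_1+u_2$ and $x=(u_1-u_2)/U$. To leading order $u_{1,2}=v^2/2f^2\pm2v'/f$, so this $x$ extends the usual parameter.

The mass matrix of $(W_1^\pm,W_2^\pm)$ from (2) has diagonal entries $f^2/4$ and off-diagonal entries of modulus $f^2|\Sigma_{25}|/4$. Here $\Sigma_{25}^2=(1-u_1)(1-u_2)$. Muon decay measures the $11$ entry of the inverse matrix. With $v^2\equiv1/(\sqrt2G_F)$ this gives, exactly,
$$\xi=v^2/f^2=1-(1-u_1)(1-u_2).\tag{9}$$

**Gauge boson masses.** Let $Z_j=W_j-B_j$. The three relevant entries of $\alpha$ are $\alpha_0=-X'/5$, $\alpha_1=\alpha_0-Z_1/2$ and $\alpha_2=\alpha_0+Z_2/2$. Since $S_{ab}^2=\delta_{ab}(1-4n_a^2)+4n_a^2n_b^2$, the neutral mass term is
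$$\begin{aligned}\mathcal L_M&=\frac{f^2}{4}\Big[\big(\textstyle\sum\alpha_a\big)^2+2\sum u_a\alpha_a^2+\big(\sum(1-u_a)\alpha_a\big)^2\Big]\\&=\frac{f^2}{8}\Big[X^2+\tfrac15X'^2+UZ_1Z_2+\tfrac12(u_1Z_1-u_2Z_2)^2\Big].\end{aligned}\tag{10}$$
The photon drops out. We collect the three other canonically normalized neutral fields in a vector $\mathbf A$ and write $\mathcal L_M=\frac12\mathbf A^T\mathbf M^2(u)\mathbf A$. The first line of (10) shows that $\mathbf M^2$ is positive definite.

**The CP-even scalars.** The surface (7) is totally geodesic, because it is a component of the set fixed by complex conjugation and by $U(1)_{\rm em}$. It contains $H$ and the heavy scalar $\Phi$.

A mass eigenstate is a vector $e_a$ with $\sum e_a=0$, normalized by $\frac{f^2}4\sum e_a^2/(1-u_a)=1$. Its mass is $m^2=4f^2\nu/z$, where $z$ is a stationary value of
$$\frac{\sum_ae_a^2/(1-u_a)}{\sum_ae_a^2/u_a}.\tag{11}$$
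With $t_a=u_a/(1-u_a)$, stationarity requires $(z-t_a)e_a/u_a$ to be independent of $a$. Hence $z$ solves the quadratic equation
$$u_0(z-t_1)(z-t_2)+u_1(z-t_0)(z-t_2)+u_2(z-t_0)(z-t_1)=0 .$$
The larger root belongs to $H$. We choose the sign of $H$ so that $E\equiv e_1^H+e_2^H>0$.

We use normal coordinates at the vacuum, a standard device (see [13]) that removes the cubic derivative vertices among scalars. For the metric in (7) the Christoffel symbols of the first kind are totally symmetric. So, for $\phi_i\in\{H,\Phi\}$,
$$\delta u_a=\sum_ie^i_a\Big(\phi_i+\tfrac12\sum_{jk}\gamma_{ijk}\phi_j\phi_k\Big)+O(\phi^3),\qquad\gamma_{ijk}=-\frac{f^2}{8}\sum_a\frac{e_a^ie_a^je_a^k}{(1-u_a)^2}.$$
The potential is exactly quadratic in $\delta u$, so the cubic couplings are
$$g_{ijk}=(m_i^2+m_j^2+m_k^2)\,\gamma_{ijk}.\tag{12}$$
The couplings to two gauge bosons follow from the derivatives $\mathbf N_i=e^i\!\cdot\partial_u\mathbf M^2$ and $\mathbf N_{HH}=(e^H\!\cdot\partial_u)^2\mathbf M^2$ of (10).

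**The pseudoscalar.** Of the four CP-odd neutral modes, three are eaten. The fourth is $Se^{i\epsilon\Xi}$, where $\Xi_{aa}=0$ and $\Xi_{ab}=u_cn_c$ for distinct $a,b,c$.

Indeed, $\Xi n=\varpi n$ with $\varpi=2n_0n_1n_2$, so $\Xi$ commutes with $S$. Its zero diagonal makes the mode orthogonal to all gauge directions. The canonical field is $P=f\sqrt{\mathcal N}\epsilon/2$, where $\mathcal N={\rm Tr}\,\Xi^2=\sum u_a^2(1-u_a)$.

Using $(S\Xi)_{aa}=-\varpi(1-u_a)$ and ${\rm Tr}\,S\Xi^2=-2u_0u_1u_2$, the quadratic part of $\mathcal V$ is
$$\frac{f^4\nu\epsilon^2}{2}\Big[\sum_a\frac{(S\Xi)_{aa}^2}{u_a}-{\rm Tr}\,S\Xi^2\Big]=\frac{f^4\nu\,\mathcal N^2\epsilon^2}{4u_0u_1u_2}.$$
Since $\mathcal N=u_0u_1u_2(\sum u_a^{-1}-3)$, we obtain
$$m_P^2=2f^2(\lambda_0+\lambda_1+\lambda_2-3\nu).\tag{13}$$

For the gauge vertex, put $\Sigma=S\exp(H\Omega+i\epsilon\Xi)$, with $\Omega=2(n\dot n^T-\dot nn^T)$ and $\dot n_a=-e^H_a/(4n_a)$. The part of (2) linear in $\alpha$ is $\frac{f^2}2{\rm Re}[-i\,{\rm Tr}\,\alpha\Sigma\partial\Sigma^\dagger]$. At second order in the scalars it equals $\frac{f^2}4(H\partial\epsilon-\epsilon\partial H){\rm Tr}\,\alpha[\Omega,\Xi]$. Direct multiplication gives $[\Omega,\Xi]_{aa}=\varpi b_a$, with $b_a$ as below and $\sum b_a=0$. The vertex is therefore $(H\partial_\mu P-P\partial_\mu H)\,\mathbf\Lambda^T\mathbf A^\mu$, where
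$$\mathbf\Lambda^T\mathbf A=\frac{f\varpi}{4\sqrt{\mathcal N}}(b_2Z_2-b_1Z_1),\qquad b_a=2e^H_a+u_a\sum_{b\ne a}\frac{e^H_b}{1-u_b}.\tag{14}$$

**The exact amplitude.** Let the $Z$ and the Higgs bosons have momenta $p,k_1,k_2$, with sum $p_0$. Define $q_i=p+k_i$ and $\hat s=(k_1+k_2)^2$.

There are no neutral triple gauge vertices, and CP forbids the vertices $VVP$, $HHP$, $VHH$ and $VH\Phi$. The tree diagrams in unitary gauge are thus the contact vertex, the exchange of $H$ or $\Phi$ in the $\hat s$ channel, and the exchange of a vector or $P$ in the $q_i^2$ channels.

Write the amplitude as $\bar v\gamma_\mu P_\chi u\;T_\chi^{\mu\nu}\varepsilon^*_\nu$. Current conservation and $p\cdot\varepsilon=0$ allow the replacement $q_1^\mu q_1^\nu\to-k_2^\mu k_1^\nu$, and likewise for $q_2$. Summing the diagrams gives
$$\boxed{\begin{aligned}T_\chi^{\mu\nu}&=\mathbf j_\chi^T\,\frac1{s-\mathbf M^2}\Big[\mathcal A\,g^{\mu\nu}+\mathcal B(q_1^2)k_2^\mu k_1^\nu+\mathcal B(q_2^2)k_1^\mu k_2^\nu\Big]\mathbf e_Z,\\ \mathcal A&=\mathbf N_{HH}+\sum_{i=H,\Phi}\gamma_{iHH}\mathbf N_i\,\frac{\hat s+2m_H^2}{\hat s-m_i^2}+\sum_{i=1,2}\mathbf N_H\frac1{q_i^2-\mathbf M^2}\mathbf N_H,\\ \mathcal B(q^2)&=\mathbf N_H\frac1{\mathbf M^2(q^2-\mathbf M^2)}\mathbf N_H+\frac{4\mathbf\Lambda\mathbf\Lambda^T}{q^2-m_P^2}.\end{aligned}}\tag{15}$$
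Here $\mathbf j_\chi$ is the vector of electron couplings and $\mathbf e_Z$ is the unit eigenvector of $\mathbf M^2$ that belongs to the $Z$. The factor $\hat s+2m_H^2$ combines the scalar exchange (12) with the $\gamma$ term of the contact vertex. Widths must be added near a pole.

Define $(T,T')=\mathcal P_{\mu\alpha}(p_0)\mathcal P_{\nu\beta}(p)T^{\mu\nu}T'^{\alpha\beta*}$, where $\mathcal P(p)=-g+pp/p^2$. This form is positive semidefinite. Averaged over orientations, the lepton tensor is $\frac23s\,\mathcal P(p_0)$. Hence
$$\frac{d\sigma_\chi}{dq_1^2\,dq_2^2}=\frac{\|T_\chi\|^2}{768\pi^3s},\qquad\sigma_{\rm unpol}=\frac{\sigma_L+\sigma_R}{4}.\tag{16}$$

As $|x|\to1$ at fixed $f,v,m_H$, the masses $m_\Phi$ and $m_P$ diverge while every vertex in (15) stays bounded. The amplitude therefore has a finite limit, to all orders in $\xi$.

**The trilinear coupling.** For $i=1,2$ let $r_i=e^H_i/E$ and $y_i=Ur_i/(1-u_i)$, and write $\langle y^k\rangle=\sum_ir_iy_i^k$. The normalization of $e^H$ gives $E^2=4U/[f^2(1+\langle y\rangle)]$. By (12), $\kappa_\lambda=v\gamma_{HHH}$, that is,
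$$\kappa_\lambda=\sqrt{\frac\xi U}\;\frac{1-\langle y^2\rangle}{(1+\langle y\rangle)^{3/2}}.\tag{17}$$
For $0<\xi\le1/4$ and every $x$, we claim that
$$\boxed{\frac{1-2\xi}{\sqrt{1-\xi}}\;\le\;\kappa_\lambda\;\le\;\big(2\sqrt{1-\xi}-1\big)\sqrt{\frac{1+\sqrt{1-\xi}}{2\sqrt{1-\xi}}}\;<\;1.}\tag{18}$$
The upper bound is attained at $x=0$, and the lower bound is approached as $|x|\to1$. The lower function is the known self-coupling of the minimal composite Higgs model MCHM$_5$ [14].

To prove (18), take $u_1\ge u_2$ by symmetry, and put $\eta_i=u_i/U$ and $t=\xi/(1-\xi)$. Equation (9) gives
$$u_i\le\xi,\qquad U\le2-\sqrt3,\qquad 1+t=(1+t_1)(1+t_2),\qquad t_1\le t\le\tfrac13 .$$
The trial vector $(e_0,e_1,e_2)=(-U,u_1,u_2)$ in (11) shows that the larger root satisfies $z\ge1-U>2/3$. Therefore
$$\frac{r_2}{r_1}=\theta\,\frac{\eta_2}{\eta_1},\qquad\theta=\frac{z-t_1}{z-t_2}\in[\tfrac12,1].$$
It follows that $r_1\ge\eta_1\ge\frac12$ and $r_1r_2=\theta\eta_1\eta_2/(\eta_1+\theta\eta_2)^2\ge\frac12\eta_1\eta_2$.

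For the lower bound, note that $U(1-u_j)\le U-u_1u_2=\xi$. This gives $y_i\le tr_i$, so $\langle y^2\rangle\le t^2$ and
$$1+\langle y\rangle\le(1+t)(1-2\xi r_1r_2)\le(1+t)(1-d),\qquad d=\xi\eta_1\eta_2\le\tfrac1{16}.$$
Since $U\le2\xi$, we also have $\xi/U=1-U\eta_1\eta_2\ge1-2d\ge(1-d)^3$. Inserting these in (17) gives $\kappa_\lambda\ge(1-t^2)/(1+t)^{3/2}$, which is the left side of (18). Every step becomes an equality as $u_2\to0$.

For the upper bound, observe that $\langle y\rangle=U\sum r_i^2/(1-u_i)$ increases with $r_1$ for $r_1\ge\frac12$. Put $t_*=\sqrt{1+t}-1$. The inequality of arithmetic and geometric means gives $t_1+t_2\ge2t_*$. Thus
$$\langle y\rangle\ge\sum\eta_it_i\ge\frac{t_1+t_2}2\ge t_*,\qquad U(1+\langle y\rangle)\ge U\Big(1+\sum\eta_it_i\Big)=t_1+t_2\ge2t_* .$$
Together with $\langle y^2\rangle\ge\langle y\rangle^2$, these give
$$\kappa_\lambda\le\frac{\sqrt\xi\,(1-\langle y\rangle)}{\sqrt{U(1+\langle y\rangle)}}\le(1-t_*)\sqrt{\frac{\xi}{2t_*}} .$$
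This is the stated upper bound. It is below 1 because $2t_*>\xi$, and every step is an equality when $u_1=u_2$. This completes the proof.

Uniformly in $x$ we have $\theta=1+O(\xi)$. To first order, then, $\langle y\rangle=\xi(1+x^2)/2$ and $\xi/U=1-\xi(1-x^2)/4$, so
$$\kappa_\lambda=1-\frac{7+5x^2}{8}\,\xi+O(\xi^2),\qquad\frac{vE}{2U}=1-\frac{3+x^2}{8}\,\xi+O(\xi^2).\tag{19}$$
This first-order coupling is implicit in the operators of [8]. Equation (1) omits the $h^6$ and $h^4\Phi$ terms of (4). Their coefficients grow like $m_\Phi^2$, and they cancel its pole.

**Relation to $ZH$ production.** We now expand (15) in $1/f^2$, holding the masses $M_V$ ($V=Z_H,B_H$) of (3) fixed as independent parameters. This keeps all powers of $s/M_V^2$ through the functions
$$\varrho_V(q^2)=\frac{M_V^2}{M_V^2-q^2},\qquad\varrho_V^Z\equiv\varrho_V(M_Z^2).$$
The ordinary expansion is recovered by setting $\varrho_V=1$. We assume $M_V$ is away from $M_Z$, from $\sqrt s$, and from the range of $\sqrt{q_i^2}$.

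The heavy scalar poles do not contribute at this order. The trial vector $(0,1,-1)$ in (11) bounds the smaller root by $t_1$. With (13), this shows that $m_\Phi^2$ and $m_P^2$ are at least of order $f^2$, uniformly in $x$. Orthogonality to $e^H$ gives $e_0^\Phi=O(U/f)$. Hence $\gamma_{\Phi HH}$, $\mathbf N_\Phi$ and $\mathbf\Lambda$ are $O(1/f)$, and the $\Phi$ and $P$ terms of (15) are $O(f^{-4})$.

In terms of canonical fields, $W-B=g_ZZ$, $X=2M_{Z_H}Z_H/f$ and $X'=\sqrt{20}M_{B_H}B_H/f$. Define
$$g_Z\hat Z=g_ZZ+\tfrac12\Delta X-\tfrac12\Delta'X'\equiv g_Z\Big(Z+\sum_V\tau_VV\Big).$$
Then $Z_1Z_2=g_Z^2\hat Z^2-(X-X')^2/4$. Each heavy line ends on a coupling of order $1/f$, so $X$ and $X'$ count as $O(f^{-2})$. Up to $O(f^{-4})$, (10) becomes
$$\mathcal L_M=\tfrac12\sum_VM_V^2V^2+\tfrac12F(H)\hat Z^2,\qquad F=\tfrac14g_Z^2f^2U\big(1+\tfrac12x^2U\big),\tag{20}$$
with $U\to U+E(H+\frac12\gamma_{HHH}H^2)$. From (19), at $H=0$,
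$$\kappa_1\equiv\frac{vF'}{2F}=1-\tfrac38(1-x^2)\xi,\qquad\kappa_2\equiv\frac{vF''}{F'}=1-\tfrac18(7-11x^2)\xi .$$

The Higgs boson thus couples to the single field $\hat Z$. Its transverse propagator is $D_0/(1-FD_0)$, where $D_0=1/q^2+\sum\tau_V^2/(q^2-M_V^2)$. Put $\varepsilon_V=\tau_V^2F/M_V^2$, so that
$$\varepsilon_{Z_H}=\tfrac14\Delta^2\xi,\qquad\varepsilon_{B_H}=\tfrac54\Delta'^2\xi .$$
To first order,
$$q^2(1-FD_0)=(q^2-M_Z^2)\Big[1+\sum\varepsilon_V\varrho^Z_V\varrho_V(q^2)\Big],\qquad M_Z^2=F\Big(1-\sum\varepsilon_V\varrho_V^Z\Big).$$
The residues $\zeta^2$ of the propagator are therefore given by
$$\frac{F\zeta_V^2}{M_V^2}=\varepsilon_V(\varrho_V^Z)^2,\qquad\frac{F\zeta_Z^2}{M_Z^2}=1-\sum\varepsilon_V(\varrho_V^Z)^2.\tag{21}$$

The electrons enter only through the amplitude for their current to turn into $\hat Z$. Their couplings to $X$ and $X'$ are $c^2I_\chi$ and $(c'^2-\frac25)Y_\chi$, so this amplitude is
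$$\Gamma_\chi=\frac{g_Z(I_\chi+g'^2/g_Z^2+L_\chi)}{s\,[1-FD_0(s)]},\qquad L_\chi=\frac{\xi s}{2M_Z^2}\Big[5Y_\chi\Delta'(c'^2-\tfrac25)\varrho_{B_H}(s)-I_\chi c^2\Delta\,\varrho_{Z_H}(s)\Big].\tag{22}$$
The $ZH$ amplitude is $\Gamma_\chi F'\zeta_Z\,g^{\mu\nu}$. The $ZHH$ amplitude is $\Gamma_\chi F'\zeta_Z\,\mathcal T^{\mu\nu}/v$, where by (21)
$$\mathcal T=\kappa_2T_1+\kappa_\lambda T_2+\kappa_1T_3-\sum_V\varepsilon_V\varrho_V^Z\sum_{i=1,2}\varrho_V(q_i^2)\,\Pi_i ,\tag{23}$$
$$T_1=g^{\mu\nu},\qquad T_2=\frac{3m_H^2g^{\mu\nu}}{\hat s-m_H^2},\qquad\Pi_i=\frac{2(q_i^2g^{\mu\nu}-q_i^\mu q_i^\nu)}{q_i^2-M_Z^2},\qquad T_3=\Pi_1+\Pi_2-4T_1 .$$
The SM tensor is $T_0=T_1+T_2+T_3$.

Let $R$ be the ratio $\sigma(ZHH)/\sigma(ZH)$ divided by its SM value. The factor $\Gamma_\chi$ cancels in $R$. So $R$ is independent of the polarization, of the electron's charges and of the poles in $s$.

Define the SM weights $w_k=2\int(T_0,T_k)/\int\|T_0\|^2$, with integrals over $dq_1^2dq_2^2$. They satisfy $w_1+w_2+w_3=2$. Then
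$$\boxed{\begin{aligned}R-1={}&-\frac\xi8\Big[(7-11x^2)w_1+(7+5x^2)w_2+3(1-x^2)w_3\Big]\\&-(4w_1+w_3)\sum_V\varepsilon_V\varrho_V^Z\,\bar\varrho_V+O(\xi^2),\end{aligned}}\tag{24}$$
where $\bar\varrho_V$ is the average of $\varrho_V(q_1^2)$ with weight $(T_0,\Pi_1)$.

It remains to give the $ZH$ rate. We take $\alpha_{\rm em},G_F,M_Z$ as inputs and define $s_Wc_W=ev/2M_Z$. Equations (20) and (21) give
$$g_Z=\frac{2M_Z}{v}\Big(1-\frac\omega2\Big),\qquad\frac{g'^2}{g_Z^2}=s_W^2+\frac{\omega s_W^2c_W^2}{c_W^2-s_W^2},\qquad\omega=\frac{1+x^2}4\xi-\sum\varepsilon_V\varrho_V^Z .$$
Squaring $\Gamma_\chi F'\zeta_Z$, the relative correction to $\sigma_\chi(ZH)$ is
$$\delta^\chi_{ZH}=2(\kappa_1-1)-\omega+\sum_V\varepsilon_V\varrho_V^Z\big[1-\varrho_V^Z-2\varrho_V(s)\big]+\frac{2}{I_\chi+s_W^2}\Big[\frac{\omega s_W^2c_W^2}{c_W^2-s_W^2}+L_\chi\Big].\tag{25}$$
The complete first-order correction to $ZHH$ production is $\delta\sigma/\sigma^{SM}=\delta_{ZH}+(R-1)$.

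## 3 Numerical results and discussion

We take $M_Z=91.187$ GeV, $m_H=125$ GeV, $v=246$ GeV, $s_W^2=0.2315$ and $\sqrt s=500$ GeV.

Barklow et al. [11] give the response of $\sigma(ZHH)$ at this energy to fractional shifts of the $HZZ$, $HHZZ$ and $HHH$ couplings as $1.40$, $1.02$ and $0.56$. The last two numbers also appear in [10]. In our notation they are $w_2+2w_3$, $w_1$ and $w_2$, so
$$(w_1,w_2,w_3)=(1.02,\;0.56,\;0.42).$$
These sum to 2, as required. The other numbers below follow by substitution in the formulas of section 2.

**The self-coupling.** The table compares the exact range (18) with the earlier formula (1).

| $f$ (TeV) | lower bound on $\kappa_\lambda$ | upper bound on $\kappa_\lambda$ | Eq. (1) at $x=0.9$ |
|---|---|---|---|
| 1 | 0.907 | 0.946 | 0.29 |
| 1.5 | 0.959 | 0.976 | 0.68 |
| 2 | 0.977 | 0.987 | 0.82 |
| 4 | 0.994 | 0.997 | 0.96 |

For $f\ge0.93$ TeV, no value of $x$ shifts $\kappa_\lambda$ by as much as the 11% precision projected in [3]. The observable self-coupling effect at large $x$ found in [5] therefore does not occur.

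**The ratio to $ZH$.** To bound $\bar\varrho_V$ we show that its weight $(T_0,\Pi_1)$ is positive throughout the Dalitz region. With $d_i=q_i^2-M_Z^2$,
$$T_0=\Theta\,g^{\mu\nu}+\frac{2k_2^\mu k_1^\nu}{d_1}+\frac{2k_1^\mu k_2^\nu}{d_2},\qquad\Pi_1=\frac{2q_1^2}{d_1}\Big(g^{\mu\nu}+\frac{k_2^\mu k_1^\nu}{q_1^2}\Big),$$
where $\Theta=1+3m_H^2/(\hat s-m_H^2)+2M_Z^2(d_1^{-1}+d_2^{-1})$. The three denominators in $\Theta$ sum to $s+m_H^2-M_Z^2$. The Cauchy–Schwarz inequality then gives
$$\Theta\ge1+\frac{(\sqrt3m_H+2\sqrt2M_Z)^2}{s+m_H^2-M_Z^2}>1.87 .$$
Also $\|g\|^2=2+(p_0\cdot p)^2/(sM_Z^2)\ge3$.

Next, $\|2k_2k_1/d_1\|=K\beta/M_Z$. Here $K$ is the magnitude of $\vec k_2$ in the c.m. frame, and $\beta^2=[(d_1-m_H^2)^2-4m_H^2M_Z^2]/d_1^2$. As $\sqrt{q_1^2}$ runs from 216 to 375 GeV, $K$ decreases and $\beta$ increases:

- Below 270 GeV, $K<180$ GeV and $\beta<0.68$.
- Above 270 GeV, $K<147$ GeV and $\beta<0.865$.

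In both ranges $K\beta/M_Z<1.4$. The angle between $T_0$ and $g$ therefore has sine less than $2.8/(1.87\sqrt3)<\sqrt3/2$. The angle between $\Pi_1$ and $g$ has sine less than $0.7/\sqrt3<1/2$. The two angles sum to less than $90^\circ$, so $(T_0,\Pi_1)>0$.

Consequently $\bar\varrho_V$ lies between the values of $\varrho_V$ at $(216\text{ GeV})^2$ and $(375\text{ GeV})^2$, whenever $M_V$ is outside that mass interval. Equation (24) reads
$$R-1=-\xi\Big[1.54-1.21x^2+1.13\,\Delta^2\varrho^Z_{Z_H}\bar\varrho_{Z_H}+5.63\,\Delta'^2\varrho^Z_{B_H}\bar\varrho_{B_H}\Big].\tag{26}$$
If both masses exceed 375 GeV, all the $\varrho$ factors are positive and $R<1$.

For $f\ge2.5$ TeV we have $g'^2f^2/5>M_Z^2+(375\text{ GeV})^2$. By (3),
$$(\varrho^Z_{B_H}\bar\varrho_{B_H})^{-1}\ge1-\frac{M_Z^2+(375\text{ GeV})^2}{M_{B_H}^2}\ge\Delta'^2 ,$$
and the same holds for $Z_H$ with $\Delta$ in place of $\Delta'$. To first order in $\xi$, and to the accuracy of the weights, we conclude that
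$$-8.3\,\xi\le R-1\le-0.3\,\xi\qquad\text{for all }c,\ c',\ x\text{ and }f\ge2.5\text{ TeV}.\tag{27}$$
A measurement of $\sigma(ZH)$ then fixes $\sigma(ZHH)$ to within about 8%. For $f>4$ TeV, the electroweak bound obtained in [15] for a different choice of $U(1)$ charges, it does so to within about 3%. Both figures are below the cross-section precision of about 10% that corresponds to the 500 GeV projection of [3].

**The total correction.** For unpolarized beams and $M_V\gg\sqrt s$, (25) and (26) give
$$\frac{\delta\sigma}{\sigma^{SM}}=-\xi\Big[2.59-1.66x^2+1.33\Delta^2+6.6\Delta'^2+32.1\,c^2\Delta+116\,\Delta'(c'^2-\tfrac25)\Big].\tag{28}$$
The coefficient of $x^2$ does not depend on $M_V$. Raising $x$ from 0 to 1 thus increases the cross section by only $1.66\,\xi$, and the self-coupling contributes $-0.35\,\xi$ of this. The last two terms can be large, but they are already present in $ZH$ production.

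As an example, take $f=2$ TeV, $c=0.3$ and $c'^2=1/2$, and keep the factors $\varrho_V$. Then $\delta_{ZH}=(2.0+0.7x^2)\%$ and $R-1=(-3.5+1.8x^2)\%$, so $\delta\sigma/\sigma^{SM}=(-1.5+2.5x^2)\%$.

As a check, consider a heavy-boson limit in which the effect on the electron is a contact interaction. The cancellation of $\Gamma_\chi$ in $R$ requires its coefficient in $\sigma(ZHH)$ to have magnitude $(s/M_Z^2-1)/|I_\chi+s_W^2|$. This is $108.3$ for left-handed and $125.6$ for right-handed electrons. The values found in [11] are $108.3$ and $125.5$.

Besides replacing (1), our amplitude differs from that of [5] in three ways:

- It includes $\Phi$ exchange, which is of order $\xi$ because $g_{\Phi HH}$ grows like $m_\Phi^2$.
- It keeps the longitudinal parts of the internal vector propagators.
- The mixing corrections to the $Zee$ couplings that follow from (22) have the opposite sign to those printed in [5].

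**A resonant $B_H$.** For $216\text{ GeV}<M_{B_H}<375$ GeV, the chain $e^+e^-\to B_HH\to ZHH$ is open. Equation (24) does not apply there, and (15) must be used with a width. The factor $\Gamma_\chi$ is common to $B_HH$ and $ZH$ production, so (21) gives, at leading order,
$$\frac{\sigma(B_HH)}{\sigma(ZH)}=\varepsilon_{B_H}(\varrho^Z_{B_H})^2\,\frac{\Psi(M_{B_H})}{\Psi(M_Z)},\qquad\Psi(M)=\sqrt\lambda\,\Big(\lambda+\frac{12M^2}{s}\Big),$$
with $\lambda=[1-(M+m_H)^2/s][1-(M-m_H)^2/s]$.

For $f=1.75$ TeV and $c'^2=2/5$ one has $M_{B_H}=285$ GeV. With $\sigma(ZH)=57$ fb, this gives $\sigma(B_HH)\simeq0.15$ fb, to be multiplied by the branching ratio of $B_H\to ZH$. The SM $ZHH$ cross section is 0.16 fb [10], so this channel can matter at small $f$.

## 4 Conclusion

The neutral sector of the LH model is solvable in the diagonal entries of $\Sigma$, because both the potential and the gauge boson mass matrix are quadratic in these variables. We used this to find a global minimum and the tree-level $e^+e^-\to ZHH$ amplitude to all orders in $v/f$.

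For $f\ge2v$ the trilinear coupling obeys the sharp bounds (18) for every triplet VEV. At first order in $v^2/f^2$, the $ZHH$ rate is the $ZH$ rate times a factor that does not depend on the electron couplings. At 500 GeV this factor is below its SM value when the new gauge bosons are heavier than 375 GeV, and it obeys (27) for $f\ge2.5$ TeV. In that range, any LH effect larger than the expected $ZHH$ precision must also appear in $ZH$ production.

These statements hold at tree level for the potential (4). Loop corrections beyond those absorbed in the $\lambda_a$, in particular from the top sector, would have to be added for a precision comparison with data.
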